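\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
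\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{Double covers and the pentagonal locus up to genus $16$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canning and Larson proved that every class supported on the bielliptic locus in $\M_{11}$ is tautological. We show that for $g\le16$, every class supported on the locus of curves of gonality at most $5$ is tautological up to a multiple of the bielliptic class, and that this fails for each $g\ge17$. For $g\le11$ and $g=13$ the multiple is not needed. The threshold comes from double covers of genus $2$ curves, whose class in the Chow ring of $\M_g$ vanishes exactly when $g\le16$.
\end{abstract}
\maketitle

\section{Introduction}
We work over $\mathbb C$, and Chow groups have rational coefficients. The tautological ring $R^*(\M_g)\subseteq A^*(\M_g)$, generated by the kappa classes, is the whole Chow ring for $g\le9$; see \cite{789}. The proof there considers in turn the loci $\M_g^d$ of curves of gonality at most $d$, and shows that the classes supported on each are tautological.

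In higher genus, the first obstacle comes from double covers. Let $\B_{g,h}\subset\M_g$ be the locus of double covers of curves of genus $h$. It is closed of codimension $g+h-2$. Looijenga proved that $R^i(\M_g)=0$ for $i\ge g-1$ \cite{Loo}, so for $h\ge1$ a class supported on $\B_{g,h}$ is tautological only if it is zero. Both the bielliptic locus $\B_g=\B_{g,1}$ and $\B_{g,2}$ lie in $\M_g^4$. The following is known about them.
\begin{itemize}
\item All classes supported on $\B_{10}$ and $\B_{11}$ vanish, by Canning and Larson \cite{789,CL}.
\item The class $[\B_{12}]$ is nonzero, by van Zelm \cite{VZ}.
\item The class $[\B_g]$ is nonzero for even $g\ge16$, and $[\B_{g,2}]$ is nonzero for odd $g\ge17$, by Arena, Canning, Clader, Haburcak, Li, Mok and Tamborini \cite[Theorem B and Section 2]{ACC}.
\item The \emph{cohomology} class of $\B_{13}$ vanishes, by Garc\'ia, Greer and Iribar L\'opez \cite{GGI}.
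\end{itemize}

We find all genera in which the theorem of \cite{CL} holds with the elliptic curve replaced by a curve of genus $2$. In the same genera we control the whole pentagonal locus. We assume $g\ge5$ throughout.

\begin{thm}\label{main}
The following are equivalent:
\begin{enumerate}
\item $g\le16$;
\item every class supported on $\M_g^5$ lies in $R^*(\M_g)+\qq\cdot[\B_g]$;
\item every class supported on $\B_{g,2}$ vanishes in $A^*(\M_g)$;
\item $[\B_{g,2}]$ is tautological.
\end{enumerate}
If $g\le11$ or $g=13$, then every class supported on $\M_g^5$ is tautological.
\end{thm}

For example, van Zelm's class accounts for all non-tautological classes supported on $\M_{12}^5$. On the tetragonal locus we have a statement in every genus. Let $\B_{g,h}^{\mathrm{hyp}}\subseteq\B_{g,h}$ be the locus of double covers of hyperelliptic curves of genus $h$.

\begin{thm}\label{allg}
For every $g$, the classes supported on $\M_g^4$ are spanned, modulo $R^*(\M_g)$, by $[\B_g]$ and the classes
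\[\kappa_1^j\cdot[\B_{g,h}^{\mathrm{hyp}}],\qquad 2\le h\le\tfrac{g-5}{6},\quad 0\le j\le h.\]
\end{thm}

\begin{cor}\label{three}
For $g\le16$ we also have $[\B_{g,3}]=0$ in $A^*(\M_g)$.
\end{cor}

We do not decide whether $[\B_{14}]$ and $[\B_{15}]$ vanish, or whether all of $A^*(\M_{13})$ is tautological.

\subsection{Overview of the proof}
As in \cite{CL}, we push tautological classes forward from Hurwitz spaces. A degree $4$ cover of $\pp^1$ factors through a double cover when its resolvent cubic has a rational root. For an intermediate curve of genus $h$, this is a degeneracy condition of the expected codimension as long as $g\le6h+4$. The bound $16$ is the case $h=2$.

Beyond this range we borrow from \cite{CL} the idea of using a degeneracy locus of excess dimension. A different locus from theirs shows that $(g-12)[\B_g]$ is tautological for $11\le g\le13$. The remaining covers of degrees $4$ and $5$ are handled by mapping them to Hirzebruch surfaces with the smallest possible degree.

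For the converse, the missing case is even $g$. The method of \cite{GP,VZ,ACC} restricts the closure of $\B_{g,2}$ to $\Mb_{2,g-3}\times\Mb_{2,g-3}$ and pairs it with holomorphic forms of top degree. When $g$ is even there are no such forms. We use forms of degree one less, multiplied by divisor classes. These do pair with classes from the boundary of $\Mb_g$, but we show that a combination of two of them does not.

\subsection{Outline of the paper}
Section \ref{prelim} fixes notation. Section \ref{fact} treats factoring covers, and Section \ref{rel} proves the relation on $\B_g$. Section \ref{models} treats the other covers. Section \ref{even} proves the nonvanishing in even genus. The results above are deduced in Section \ref{end}.

\section{Tautological classes on the Hurwitz space}\label{prelim}
Let $d\in\{4,5\}$. The Hurwitz stack $\H=\H_{d,g}$ is smooth and irreducible of dimension $2g+2d-5$. We write $\alpha:\C\to\P$ for the universal cover, $\pi:\P\to\H$ for the projection, and $f=\pi\circ\alpha$. Following \cite{part2}, all our $\pp^1$-bundles $\P$ are of the form $\pp\V^\vee$ with $\det\V$ trivial. Put $z=c_1(\O_\P(1))$, so that $z^2=-c_2(\V)$. A class on $\P$ is uniquely $\pi^*a+\pi^*a'\cdot z$, and we call $a,a'$ its \emph{components}. The Chow ring of a stack of vector bundles, or of pairs of vector bundles, on $\pp\V^\vee$ is generated by $c_2(\V)$ and the components of their Chern classes \cite[Theorem 4.4]{part1}. We only need open substacks of finite type, which are quotient stacks.

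The ring $R^*(\H)$ is generated by the classes $f_*(c_1(\omega_f)^i\alpha^*z^j)$. A class on an open substack is tautological if it is the restriction of a tautological class. The Casnati--Ekedahl bundles \cite{CE} are defined by
\[\alpha_*\omega_\alpha=\O\oplus E,\qquad 0\to F\to\Sym^2E\to\alpha_*\omega_\alpha^2\to0.\]
The components of their Chern classes are tautological, and so is $c_2(\V)$ \cite[Theorem 3.10]{part1}.

\begin{thm}[{\cite[Theorem 1.7]{part2}, \cite[Section 1.1]{789}}]\label{push}
The forgetful map $\H_{d,g}\to\M_g$ is proper over $\M_g\smallsetminus\M_g^{d-1}$, and there it pushes tautological classes forward to tautological classes. All classes supported on $\M_g^3$ are tautological.
\end{thm}

We use without comment that a proper surjection of Deligne--Mumford stacks induces a surjection on Chow groups.

\section{Factoring covers}\label{fact}
\subsection{The resolvent cubic}
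Let $d=4$. Then $C\subset\pp E^\vee$ is the base locus of the pencils of conics $F\subset\Sym^2E$, and $\det E\cong\det F$ has degree $g+3$ \cite{CE}. The determinant of a conic defines the classical resolvent cubic
\[\Phi\in H^0(\Sym^3F^\vee\otimes(\det E)^2)=H^0(\Sym^3F\otimes\det F^{-1}).\]
For a line subsheaf $N\subset F$, the restriction $\Phi|_N$ is a section of $N^{-3}\otimes(\det F)^2$.

A \emph{factorization of genus $h$} expresses $\alpha$ as a composite of double covers $C\xrightarrow{\varphi}D\xrightarrow{\rho}\pp^1$ with $D$ of genus $h$. We then write $\varphi_*\O_C=\O\oplus\eta^{-1}$ and $\rho_*\O_D=\O\oplus T^{-1}$. Thus $\deg\eta=g+1-2h$, $\omega_\rho=\rho^*T$, and
\[E=T\oplus G,\qquad G=\rho_*(\eta\otimes\omega_\rho).\]
The stack $\widetilde\D_h$ of such factorizations is finite over $\H$. Its image $\D_h$ has codimension $2h+2$. For the case $h=1$ of the next lemma, compare \cite{CDC}.

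\begin{lem}\label{root}
Factorizations of $\alpha$ correspond bijectively to line subbundles $N\subset F$ with $\Phi|_N=0$. For a factorization of genus $h$, the bundle $N\cong\Nm\eta$ has degree $g+1-2h$, and $F/N\cong T^2$. The cubic $\Phi$ is nonzero on every fiber of $F$ and has distinct roots on the general fiber.
\end{lem}
\begin{proof}
The geometric generic fiber of $\alpha$ consists of four points of a plane, no three collinear. The three singular conics through them correspond to the three partitions into two pairs. Such a conic is defined over $\mathbb C(\pp^1)$ exactly when its partition is Galois invariant, that is, comes from a factorization.

For a given factorization, the corresponding subbundle is
\[N=\ker\big(\Sym^2G\twoheadrightarrow\rho_*(\eta^2\otimes\omega_\rho^2)\big),\]
the equation of $D$ in $\pp G^\vee$. The formula $\det\rho_*A=\Nm A\otimes T^{-1}$ gives $N\cong\Nm\eta$ and $\det E\cong N\otimes T^2$. These isomorphisms hold in families.

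Finally, every fiber of $\alpha$ is curvilinear. So the general conic through it is smooth along it, and is smooth elsewhere by Bertini's theorem.
\end{proof}

\subsection{The range of expected codimension}
\begin{prop}\label{expected}
Suppose $4h+1\le g$. Then $\widetilde\D_h$ is irreducible. If also $g\le6h+4$, then all classes supported on $\D_h$ are tautological on $\H'=\H\smallsetminus\bigcup_{h'<h}\D_{h'}$.
\end{prop}
\begin{proof}
A point of $\widetilde\D_h$ is given by bundles $G$ and $N$, a section of $N^{-1}\otimes\Sym^2G$ cutting out a smooth connected curve $D\subset\pp G^\vee$, and a section of $\eta^2$ with simple zeros, where $\eta=\O_D(1)\otimes\omega_\rho^{-1}$. The bundle $N^{-1}\otimes\Sym^2G$ has no negative summand, since otherwise $D$ would contain the directrix. Also $H^1(\eta^2)=0$ by degree. Hence $\widetilde\D_h$ is obtained from the stack of pairs $(G,N)$ by twice passing to an open substack of a vector bundle. In particular it is irreducible. We have $2c_1(T)=c_1(F)-c_1(N)$ and $c(G)=c(E)/c(T)$. So $A^*(\widetilde\D_h)$ is generated by $R^*(\H)$ and the class $\zeta$ defined by $c_1(N)=(g+1-2h)z-\zeta$.

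Let $\N\to\H'$ parametrize line subsheaves $N\subset F$ of degree $g+1-2h$ with $\Phi|_N=0$. The saturation of such a subsheaf gives a factorization of genus at most $h$. Over $\H'$ the genus must be $h$, and $N$ is saturated. Thus $\widetilde\D_h|_{\H'}\to\N$ is a proper bijection.

Represent $R\pi_*F(2h-1-g)$ by a complex of vector bundles $K_0\to K_1$. The subsheaves of degree $g+1-2h$ form the zero locus of a section of $K_1(1)$ on $\pp K_0$, and $\zeta$ is the hyperplane class. The bundle $N^{-3}\otimes(\det F)^2$ has degree $6h+3-g\ge-1$. So $\Phi|_N=0$ is the vanishing of a section of a vector bundle of rank $6h+4-g$, whose Chern classes are polynomials in $\zeta$ over $R^*(\H)$. The expected relative dimension of $\N$ is
\[\chi(F(2h-1-g))-1-(6h+4-g)=-2h-2,\]
which is the actual one. The product of the two top Chern classes is therefore a positive multiple of the fundamental class of $\N$.

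It follows that the classes supported on $\D_h$ lie in the $R^*(\H)$-span of the pushforwards of $\zeta^ic_{\mathrm{top}}(K_1(1))$. These are Chern classes of $K_1-K_0$, and they are tautological by Grothendieck--Riemann--Roch.
\end{proof}

\subsection{Classes on the double cover loci}
\begin{lem}\label{small}
Every class supported on $\B_g$ is a multiple of $[\B_g]$. If $h\ge2$ and $4h+1\le g$, the classes supported on $\B_{g,h}^{\mathrm{hyp}}$ are spanned by $\kappa_1^j[\B_{g,h}^{\mathrm{hyp}}]$ for $0\le j\le h$.
\end{lem}
\begin{proof}
For a bielliptic cover, there are finitely many $o\in D$ with $\eta\cong\O((g-1)o)$. Adding this choice gives a finite cover of $\B_g$. Up to a $\mu_2$-gerbe, it is the complement of the discriminant in the projective bundle over $\M_{1,1}$ with fiber $|(2g-2)o|$. Since $A^*(\M_{1,1})=\qq$ and the discriminant is a positive multiple of the hyperplane class, this complement has Chow ring $\qq$.

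For $h\ge2$, the stack of covers is open in a vector bundle over the Picard stack of pairs $(D,\eta)$. Let $a$ and $b$ be the pushforwards of $c_1(\omega_D)c_1(\eta)$ and $c_1(\eta)^2$ from the universal curve. Larson \cite[Theorem 1.1]{Lpic} shows that the Picard stack has Chow ring
\[\qq[a,b]/\big((\deg\eta)a-(h-1)b\big)^{h+1}.\]
The branch divisor has class $2c_1(\eta)$ and is \'etale over the base, so adjunction gives $a=-2b$. The class $\kappa_1$ of a hyperelliptic family vanishes, so for the double covers $\kappa_1=2(2a+b)=-6b$. Thus $\kappa_1$ generates the Chow ring and $\kappa_1^{h+1}=0$.
\end{proof}

\section{A relation on the bielliptic locus}\label{rel}
\begin{prop}\label{twelve}
For $11\le g\le13$, the class $(g-12)[\B_g]$ is tautological.
\end{prop}

We impose $\Phi|_{N'}=0$ on subsheaves $N'\subset F$ of degree $g-2$. By Lemma \ref{root} these are never saturated. To avoid finding the scheme structure of this locus on $\H$, we compute its class on a stack of binary cubics.

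\subsection{Notation}
Let $\mathfrak B$ be the stack of rank $2$ bundles $F$ of degree $g+3$ whose summands have degree at least $4$. Let $\Sigma\subset\mathfrak B$ be the smooth closed stratum of splitting type $(4,g-1)$. Over $\Sigma$ there is a sequence $0\to N\to F\to M\to0$ with $\deg M=4$. Setting $x=c_1(M)$ and $y=c_1(N)$, we have $A^*(\P_\Sigma)=\qq[x,y,z]$ \cite[Lemma 3.1]{789}.

Put $U=\Sym^3F\otimes\det F^{-1}$, and let $v:\T\to\mathfrak B$ parametrize sections $\Phi$ of $U$ whose discriminant is not identically zero. For such $\Phi$, the infinitesimal action $\End F\to U$ has torsion cokernel, so it is surjective on $H^1$. Hence $\T$ is smooth, and $v$ has a refined pullback $v^!$.

Over $\Sigma$, the bundle $U$ has graded pieces $N^2M^{-1}$, $N$, $M$, $M^2N^{-1}$, of degrees $2g-6$, $g-1$, $4$, $9-g$. The scheme-theoretic preimage $\R=v^{-1}(\Sigma)$ is open in the vector bundle $\pi_*U$ over $\Sigma$. It has codimension $(g-6)-(g-10)=4$ in $\T$, with excess bundle $R^1\pi_*(M^2N^{-1})$. If $u_3,u_2,u_1$ are the coefficients of $\Phi$ in the first three pieces, the discriminant is $u_1^2(u_2^2-4u_1u_3)$. So the complement of $\R$ in $\pi_*U$ has codimension $5$, and
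\begin{equation}\label{free}
A^i(\P_\R)=\qq[x,y,z]_i\qquad\text{for }i\le4.
\end{equation}

Let $\Q\to\mathfrak B$ be the relative Quot scheme of line subsheaves $N'\subset F$ of degree $g-2$. It is a smooth stack, because $H^1(\End F)\to\mathrm{Ext}^1(N',F/N')$ is surjective. The non-saturated subsheaves are those of the form $N(-s)$ with $s\in\P_\Sigma$. They form a divisor $\partial\cong\P_\Sigma$. Along $\partial$, the tangent complexes of $\Q$ and $\partial$ relative to $\mathfrak B$ have classes $T_\pi+R\pi_*(MN^{-1}(s))$ and $T_\pi+R\pi_*(MN^{-1})$. So the normal bundle of $\partial$ has class $x-y+2z$.

\subsection{The excess term}
On $\Q\times_{\mathfrak B}\T$, the restriction $\Phi|_{N'}$ is a section of the vector bundle $J=\pi_*(N'^{-3}\otimes(\det F)^2)$ of rank $13-g$. Apply its localized top Chern class \cite[Section 14.1]{Ful} to $v^![\Q]$. The result is a class $\Xi$ of dimension $\dim\T-5$ on the zero locus of $\Phi|_{N'}$.

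This zero locus is $\P_\R\cup\R'$. Here $\P_\R$ is the preimage of $\partial$, and $\R'$ is the closed locus where $\Phi$ is a section of the subsheaf
\[U'=N'\otimes\Sym^2F\otimes\det F^{-1}\subset U.\]
Since $H^1(U')=0$, the stack $\R'$ is open in a vector bundle over $\Q$. Away from $\partial$ we have $H^1(U)=0$ and an exact sequence $0\to\pi_*U'\to\pi_*U\to J\to0$, so there $\Xi=[\R']$. By excision,
\[\Xi=[\R']+\gamma\cap[\P_\R]\qquad\text{for some }\gamma\in A^2(\P_\R).\]

\begin{lem}\label{gamma}
We have $\gamma=8x^2-3xy+y^2+32xz-10yz+24z^2$.
\end{lem}
\begin{proof}
We intersect with $\partial$. On $\P_\R$ there is an exact sequence
\[0\to J\to\pi_*\big(M^2N^{-1}(3s)|_{3s}\big)\to R^1\pi_*(M^2N^{-1})\to0.\]
By the excess intersection formula \cite[Theorem 6.3]{Ful}, $\partial\cdot\Xi$ is the top Chern class of the middle term. The restriction of $\R'$ to $\partial$ is the locus where $u_1,u_2,u_3$ vanish at $s$, which has class $xy(2y-x)$. Hence
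\[\prod_{i=1}^3(2x-y+2iz)=xy(2y-x)+(x-y+2z)\gamma.\]
By \eqref{free} this is an identity of polynomials, and it determines $\gamma$.
\end{proof}

\subsection{The degree on fibers}
\begin{proof}[Proof of Proposition \ref{twelve}]
The resolvent cubic vanishes on any line subbundle of degree at least $g-1$, for degree reasons. By Lemma \ref{root}, it therefore defines a morphism $r:\H\smallsetminus\D_0\to\T$ with $r^{-1}(\R)=\D_1$ as sets. The same lemma shows that $r$ misses the image of $\R'$: a subbundle of degree $g-2$ has the wrong parity, and $\Phi$ vanishes on no fiber.

The pushforward of $\Xi$ to $\T$ is pulled back from $\mathfrak B$, so its pullback under $r$ is tautological. Since $\D_1$ is irreducible of codimension $4$, that pullback is a positive multiple of $\pi_*\gamma\cap[\D_1]$.

By the Castelnuovo--Severi inequality, $\B_g$ misses $\M_g^3$, and the fiber of $\D_1\to\B_g$ over a bielliptic cover $C\to D$ is $Z=\Pic^2D$. We compute numerically on the surface $\P_Z$, where $z^2=0$, using its double cover $\rho:D\times Z\to\P_Z$. As $\omega_D$ is trivial, $\rho^*T=\omega_\rho$ has class $2\rho^*z$. So $x=2c_1(T)=4z$. The ramification curve $\{(p,\O(2p))\}$ meets each $\{p\}\times Z$ once, and $y=\rho_*c_1(\eta)$ with $\eta$ pulled back from $D$. So $yz=(g-1)/2$. Since $y$ has fiber degree $g-1$, we get $y^2=(g-1)^2$. Lemma \ref{gamma} now gives
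\[\int_{\P_Z}\gamma=y^2-22yz=(g-1)(g-12).\]
Theorem \ref{push} completes the proof.
\end{proof}

\section{Models in Hirzebruch surfaces}\label{models}
For the covers that do not factor, the results of \cite{part2} apply in codimension below about $g/d$. We need all codimensions.

\begin{prop}\label{rest}
The Chow ring of $\H_{4,g}\smallsetminus\bigcup_{4h+1\le g}\D_h$ is tautological. For $g\le16$, so is the Chow ring of $\H_{5,g}$.
\end{prop}

\subsection{The space of models}
A \emph{model} of a degree $d$ cover $\alpha$ is a line bundle $L$ on $C$ with a rank $2$ subsheaf $W\subset\alpha_*L$. Its \emph{size} is $m=\deg L-\frac d2\deg W$. Twisting by $\O_{\pp^1}(1)$ does not change the size.

Fix $\ell\ge2g-1$ and $w$, and put $m=\ell-dw/2$. Let $X$ parametrize covers with an effective divisor $\fd$ of degree $\ell$ and a model with $L=\O(\fd)$ and $\deg W=w$. It is a Quot scheme over $\Sym^\ell_\H\C$, so it is proper over $\H$. Call a class on $X$ \emph{standard} if it is a polynomial in the classes $f_*(c_1(\omega_f)^a\alpha^*z^bc_1(L)^c)$ and the components of $c(W)$.

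\begin{lem}\label{vir}
There is a class $[X]^{\mathrm{vir}}$ of dimension $2d+2m+\ell-7$ whose products with standard classes push forward into $R^*(\H)$. On any irreducible open substack of that dimension, it restricts to a positive multiple of the fundamental class.
\end{lem}
\begin{proof}
We use Str\o mme's description of Quot schemes \cite{Str}. Let $A_j=\pi_*((\alpha_*L)(j))$, with $j\gg0$. Then $X$ embeds in the product of Grassmann bundles of subspaces $V'\subset A_{j-1}$ and $V\subset A_j$ of dimensions $w+2j$ and $w+2j+2$.

Its image, as a set, is the zero locus of $V'\otimes\V\to A_j/V$. Indeed, $V'$ generates a subsheaf of some rank $r$, and $r\ge2$ because $j$ is large. The kernel of the evaluation map on $V'\otimes\O$ has only negative summands. Hence $\dim\V V'\ge\dim V'+r$, with equality only if they are all $\O(-1)$. At a zero this forces $r=2$, $V'=H^0(W(j-1))$ and $V=H^0(W(j))$ for a subsheaf $W$ of degree $w$.

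Let $[X]^{\mathrm{vir}}$ be the localized top Chern class. Its dimension relative to $\Sym^\ell_\H\C$ is
\begin{equation}\label{chi}
\chi(W,\alpha_*L/W)=2m-2g-2,
\end{equation}
which gives the stated dimension. The last assertion is \cite[Proposition 14.1]{Ful}. In $K$-theory $W=V(-j)-V'(-j-1)$. Pushing forward along the Grassmann bundles and applying Grothendieck--Riemann--Roch therefore leaves polynomials in the $f_*(c_1(\omega_f)^a\alpha^*z^bc_1(L)^c)$. On the fiber power $\C^\ell$, these become polynomials over $R^*(\H)$ in the diagonals and the classes $c_1(\omega_f)$ and $\alpha^*z$ of the factors. Such polynomials push forward into $R^*(\H)$.
\end{proof}

If $W$ generates $L$, we obtain a map $\nu:C\to S=\pp W^\vee$ whose image is not a section. Let $\phi$ be the fiber class of $S$ and $\sigma=c_1(\O_S(1))-\frac w2\phi$. Then
\[\sigma^2=0,\qquad K_S=-2\sigma-2\phi,\qquad\Gamma:=\nu_*[C]=d\sigma+m\phi.\]
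If the degrees of the summands of $W$ differ by $e$, intersecting $\Gamma$ with the directrix gives $m\ge de/2$. Removing base points lowers the size. So each cover has a least size $m(\alpha)$, and its \emph{minimal} models, those of size $m(\alpha)$, have no base points.

\begin{lem}\label{minimal}
We have $m(\alpha)\le(g+3)/2$ if $d=4$, and $m(\alpha)\le(g+2)/2$ if $d=5$. If a minimal model is birational onto its image $\Gamma$, then all points of $\Gamma$ have multiplicity at most $2$.
\end{lem}
\begin{proof}
By properness of $X$, it suffices to prove the bounds for a general cover. For a general cover, every rank $d$ bundle $A$ with $h^1(\End A)\le g$ is of the form $\alpha_*L$ \cite[Theorem 1.2]{Lbn}. Take $A=W\oplus Q$ with $W$ and $Q$ balanced, choosing the degrees so that the size is $m=\lfloor(g+3)/2\rfloor$ or $m=(g+2)/2$ respectively. If $\Hom(W,Q)$ were nonzero, balancedness would give $\chi(W,Q)\ge4-d$, contrary to \eqref{chi}. Hence $h^1(\End A)=2g+2-2m\le g$.

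An elementary transformation of $S$ at a point of multiplicity $r$ lowers $\deg W$ by $1$ and $\deg L$ by $r$. This lowers the size when $r\ge3$.
\end{proof}

\subsection{Regular models}
Call a minimal model \emph{regular} if it is birational and $\nu^*(2K_S+\Gamma)-K_C$ has no sections.

\begin{lem}\label{regular}
Let $\H'\subset\H$ be an open substack on which $m(\alpha)\ge m$ and all models of size $m$ are regular. Then all classes supported on the closed locus $\{m(\alpha)=m\}$ are tautological on $\H'$.
\end{lem}
\begin{proof}
This locus is the image of at most two spaces $X'=(X|_{\H'})_{\mathrm{red}}$, one for each parity of $w$. By Lemma \ref{vir}, it suffices to show that a nonempty $X'$ is smooth and irreducible of the virtual dimension, and that all its classes are standard.

Consider one model. By Lemma \ref{minimal}, the singularities of $\Gamma$ have the form $t^2=u^a$. The conductor ideal $I\subset\O_S$ is locally $(t,u^{\lfloor a/2\rfloor})$. It is a local complete intersection of colength $\delta=(d-1)(m-1)-g$, and the equation of $\Gamma$ lies in $I^2$. Let $\widetilde S$ be the blowup of $I$, with exceptional Cartier divisor $\Delta$. It has rational double points, $K_{\widetilde S}=K_S+\Delta$, and $\Gamma-2\Delta$ is the smooth curve $C$. Hence
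\[H^1(S,I^2(\Gamma))=H^1(\widetilde S,\O(C))=H^1(C,\O_C(C))=H^0(C,K_{\widetilde S}|_C)^\vee=0,\]
because $K_{\widetilde S}|_C=\nu^*(2K_S+\Gamma)-K_C$. Adjunction also gives an exact sequence
\begin{equation}\label{adj}
0\to\O(K_S)\to I(K_S+\Gamma)\to\nu_*\omega_C\to0.
\end{equation}

The construction works over $X'$. The flat family $\nu_*\O_\C$ is locally generated by $1$ and one further element, and is presented by a $2\times2$ matrix. The determinant defines $\Gamma$, and the two coefficients of the second generator define a flat family of ideals $I$. The equation of $\Gamma$ lies in $I^2$ because this holds on fibers and $X'$ is reduced.

Conversely, let $\mathcal K$ be the relative Hilbert scheme of $\delta$ points on $S$ over the stack of bundles $W$. Restrict to the open substack where $I$ is a local complete intersection and $H^1(I^2(\Gamma))=0$. There the linear systems $|I^2(\Gamma)|$ form a projective bundle. Pass to the open substack where $\Gamma-2\Delta$ is a smooth connected cover belonging to $\H'$, and then choose a nonzero section of $L=\nu^*\O_S(1)$. The resulting smooth irreducible stack maps to $X'$. By \eqref{adj} the ideal $I$ is the conductor, so this map is inverse to the construction above. Thus $X'$ is smooth and irreducible, of dimension
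\[-7+2\delta+\big((d+1)(m+1)-3\delta-1\big)+(\ell+1-g)=2d+2m+\ell-7.\]
Its Chow ring is generated by $A^*(\mathcal K)$ and the hyperplane class.

For $\mathcal K$ we use the diagonal argument of Ellingsrud and Str\o mme \cite{ES}. Define the components of a class on the universal surface using the basis $1,z,\xi,z\xi$, where $\xi=c_1(\O_S(1))$. For two ideals of colength $\delta$, we have $\mathrm{Ext}^2(I_1,I_2)=0$ and $\chi(I_1,I_2)=1-2\delta$, and $\Hom(I_1,I_2)\ne0$ exactly when $I_1=I_2$. By Porteous' formula, the relative diagonal of $\mathcal K$ is a nonzero multiple of $c_{2\delta}(-R\Hom(I_1,I_2))$. By Grothendieck--Riemann--Roch, it is a polynomial in the components of $\ch(I_1)$ and $\ch(I_2)$ and classes from the base. The diagonal acts as the identity, so the components of $\ch(I)$ generate $A^*(\mathcal K)$ over the Chow ring of the base.

Finally, Grothendieck--Riemann--Roch shows that the components of $\Gamma=\nu_*[\C]$ and of $\ch(\nu_*\omega_f)$ are standard. The hyperplane class is a component of $\Gamma$, and the components of $\ch(I)$ are standard by \eqref{adj}.
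\end{proof}

\subsection{Covers of degree $5$}
Let $d=5$ and $g\le16$. Write $e_1\le\dots\le e_4$ and $f_1\le\dots\le f_5$ for the splitting types of $E$ and $F$. The $e_i$ are positive with sum $g+4$. The model $\O\oplus\O(-e_1)\subset\alpha_*\O_C$ shows that
\begin{equation}\label{e1}
e_1\ge2m(\alpha)/5.
\end{equation}
Call a cover \emph{exceptional} if $m(\alpha)=(g+2)/2$ and $e_1=e_2=a$, where $(g,a)$ is $(12,3)$, $(15,4)$ or $(16,4)$.

\begin{lem}\label{irreg}
A cover with a minimal model that is not regular is exceptional.
\end{lem}
\begin{proof}
The model is birational because $5$ is prime. So $\nu^*(2K_S+\Gamma)=K_C+\fd$ with $\fd$ effective of degree $n=6m-18-2g$. By Lemma \ref{minimal}, $(g,m,n)$ is one of
\[(12,7,0),\ (13,\tfrac{15}2,1),\ (14,8,2),\ (15,8,0),\ (15,\tfrac{17}2,3),\ (16,\tfrac{17}2,1),\ (16,9,4).\]
Since $2K_S+\Gamma=\sigma+(m-4)\phi$, after twisting we may assume $L=\omega_C(\fd)$ and $\deg W=2m-8$. The summands of $W$ then have degree at least $4m/5-4$. This exceeds $n-2$ in each case.

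Let $B\subset\pp^1$ be the scheme-theoretic image of $\fd$. The trace $\alpha_*\omega_C(\fd)\to\omega_{\pp^1}(B)$ vanishes on $W$ by degree. It is surjective on polar parts, where it is dual to $\O_B\hookrightarrow\alpha_*\O_\fd$. Let $t$ be the colength of $W'=W\cap\alpha_*\omega_C$ in $W$. We get $t\le n-\deg B$, and also $t\le2\deg B$ since $W$ has rank $2$. So $t\le2n/3$. This excludes $n=1$, as $W$ generates $L$.

Now $W'(2)\subset\O\oplus E$ gives $e_3+e_4\ge2m-4-t$. In the five remaining cases, $e_1+e_2$ is therefore at most $6,7,7,8,8$ respectively. By \eqref{e1}, the second and third are impossible and the others are exceptional.
\end{proof}

\begin{lem}\label{good}
An exceptional cover satisfies $e_1+f_1+f_2\ge g+3$.
\end{lem}
\begin{proof}
Let $W=\O(e_3)\oplus\O(e_4)\subset\alpha_*\omega_\alpha$ and $Q=E/W=\O(a)^{\oplus2}$. Let $\fb$ be the base divisor of $W$, of degree $b$. The model $(\omega_\alpha(-\fb),W)$ has size $5a-b-(g+4)/2\ge(g+2)/2$. So $b\le0,2,1$ for $g=12,15,16$ respectively.

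The base point free pencil trick gives
\[0\to\det W\otimes\alpha_*\O(\fb)\to W\otimes(\O\oplus E)\to\alpha_*\omega_\alpha^2(-\fb)\to0.\]
The subsheaf $\det W\otimes\alpha_*\O$ of the first term maps onto $W\otimes\O$, with kernel $\det W\otimes(\O\oplus Q^\vee)$. The first summand of this kernel is $\wedge^2W\subset W\otimes E$. Consequently $W\otimes E$ maps onto $\alpha_*\omega_\alpha^2(-\fb)$, and there is an exact sequence $0\to F''\to F\to F'\to0$ with
\[F''\supseteq\det W\otimes Q^\vee=\O(g+4-3a)^{\oplus2},\qquad F'=\ker\big(\Sym^2Q\to\alpha_*(\omega_\alpha^2|_\fb)\big).\]
Here $F''$ has rank $2$, and $F'$ has colength at most $b$ in $\O(2a)^{\oplus3}$. This gives $f_1+f_2\ge12$ for $g=12$ and $f_1+f_2\ge15$ for $g=16$. For $g=15$ it gives $f_1+f_2\ge14$, unless $b=2$ and $F'$ has type $(6,8,8)$.

In that case the sections of $(\Sym^2Q)(-8)$ do not surject onto the sections over $\fb$. So neither do the sections of $Q(-4)$, and some $\O(4)\subset Q$ vanishes on $\fb$. Its preimage in $E$ is a subsheaf of $\alpha_*\omega_\alpha(-\fb)$ of rank $3$ and degree $15$. The dual bundle $\alpha_*\O(\fb)$ has degree $-17$, so the annihilator of this subsheaf has rank $2$ and degree at least $-2$. This is a model of size at most $7<m(\alpha)$, a contradiction.
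\end{proof}

\begin{proof}[Proof of Proposition \ref{rest}]
Let $d=4$. If a minimal model is not birational, its image has class $2\sigma+\frac m2\phi$. The cover then has a factorization of genus $h\le m/2-1\le(g-1)/4$, and such covers have been removed. A birational minimal model is regular, since $\nu^*(2K_S+\Gamma)-K_C$ has degree $4m-14-2g<0$. Now apply Lemma \ref{regular} for each $m$ in turn and use excision.

For $d=5$, Lemma \ref{irreg} shows that the same argument works away from the locus $Z$ of exceptional covers. It remains to see that classes supported on $Z$ are tautological on the open stratum $\H'=\{m(\alpha)=(g+2)/2\}$. Consider the stack of pairs $(E,F)$ with $\det F\cong(\det E)^2$. By \eqref{e1}, $Z$ is the preimage in $\H'$ of the closed substack $Z_0=\{e_1+e_2\le2a\}$. Over the locus where $H^1(E\otimes\wedge^2F\otimes\det E^{-1})=0$, the Hurwitz space is open in a vector bundle \cite[Section 5]{part1}. By Lemma \ref{good}, all of $Z$ lies over this locus. So every class supported on $Z$ is the pullback of a class supported on $Z_0$, and is therefore tautological.
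\end{proof}

\section{The class of $\B_{g,2}$ in even genus}\label{even}
\begin{prop}\label{nonzero}
For even $g\ge18$, the class $[\B_{g,2}]\in H^{2g}(\M_g)$ is nonzero.
\end{prop}

\subsection{Holomorphic forms in genus $2$}
Put $k=g-4$, $p=k+3$ and $I=\{0,\dots,k\}$. The space $Y=\Mb_{2,I}$ has dimension $p+1=g$. Let $\pi_i:Y\to\Mb_{2,I\smallsetminus i}$ forget the marking $i$. Let $\delta_{ij}\subset Y$ be the divisor where exactly the markings $i,j$ lie on a rational tail.

Since $k\ge14$ is even, \cite[Section 2]{ACC} provides nonzero forms in $H^{p,0}(\Mb_{2,k})$. They come from the local system $\mathbb V_{a,b}$ on $\M_2$, where $(a,b)$ is $(\frac k2,\frac k2)$ or $(\frac k2+3,\frac k2-3)$. By Schur--Weyl duality, they transform under the representation $\varrho$ of $S_k$ whose Young diagram has two columns, of lengths $a$ and $b$. Fix such a form $\omega\ne0$. We use two properties of $\varrho$: it is nontrivial, and, since $a<k-2$, it has no nonzero vector alternating under $S_{k-2}$.

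\begin{lem}
Every $\theta\in H^{p,0}(Y)$ is uniquely a sum $\sum_i\pi_i^*\theta_i$ with $\theta_i\in H^{p,0}(\Mb_{2,I\smallsetminus i})$.
\end{lem}
\begin{proof}
Regard $\theta$ as a form on the $(k+1)$st fiber power of the universal curve over $\M_2$, and let $\mathbb E$ be the Hodge bundle. The image of $\theta$ in $\Omega^2_{\M_2}\otimes\mathbb E^{\otimes(k+1)}$ vanishes, since the hyperelliptic involution acts there by $-1$. So $\theta$ is a section of $\Omega^3_{\M_2}\otimes\bigoplus_i\mathbb E^{\otimes(I\smallsetminus i)}$. This defines the $\theta_i$ over $\M_2$. They extend to the boundary, because $6\theta_i$ is the trace of the restriction of $\theta$ to the divisor where the marking $i$ is a Weierstrass point.
\end{proof}

For forms on $\Mb_{2,k}$, we write $\equiv$ for equality of $\varrho$-isotypic parts. For forms on $Y$ we apply this to each $\theta_i$, and for $H^{0,p}(Y)\otimes H^{p,0}(Y)$ we take isotypic parts in both factors. Identifying $\delta_{ij}$ with $\Mb_{2,I\smallsetminus j}$, we have
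\begin{equation}\label{res}
\theta|_{\delta_{ij}}=\theta_j+(ij)\theta_i,
\end{equation}
since the other forgetful maps send $\delta_{ij}$ into the boundary.

\begin{lem}\label{alt}
Let $J\subset I$ with $|J|\ge k-1$. If $\theta|_{\delta_{ij}}\equiv0$ for all distinct $i,j\in J$, then $\theta_j\equiv0$ for all $j\in J$.
\end{lem}
\begin{proof}
For distinct $i,j,l\in J$, three uses of \eqref{res} give $\theta_j\equiv-(ij)(il)(jl)\theta_j=-(il)\theta_j$. So the $\varrho$-part of $\theta_j$ is alternating in at least $k-2$ markings.
\end{proof}

\subsection{Holomorphic forms in genus $3$}
Fix two markings $x,y$. Let $\phi_1:\Mb_{2,k}\to\Mb_{3,k-2}$ and $\phi_2:Y\to\Mb_{3,k-1}$ glue $x$ to $y$. Let $\phi_3:Y\to\Mb_{3,k}$ join $x$ to $y$ by a rational curve carrying one new marking.

\begin{lem}\label{gen3}
For $s=1,2,3$ and every holomorphic $p$-form $\Theta$ on the target, $\phi_s^*\Theta\equiv0$.
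\end{lem}
\begin{proof}
Let $s=1$. Consider the smooth stack of integral curves of genus $3$ with $k-2$ distinct smooth markings and at most one singular point, a node or an ordinary cusp. The cuspidal curves have codimension $2$, so $\Theta$ extends to this stack. The discriminant divisor is normalized by the stack of marked genus $2$ curves $D$ with a divisor $x+y$ away from the markings, which is pinched to a point. Along $x=y$ this normalization is not an immersion, because the discriminant $4a^3+27b^2=0$ of a cusp has no smooth branch. The pullback of $\Theta$ has top degree, so it vanishes along $x=y$.

Fixing $D$ and the other markings, we obtain a holomorphic $2$-form on $\Sym^2D$ vanishing along the diagonal. But $\Sym^2D$ is the blowup of an abelian surface at a point, so a nonzero $2$-form vanishes only on the exceptional curve. Hence $\phi_1^*\Theta=0$.

Now let $s\in\{2,3\}$ and $\theta=\phi_s^*\Theta$. For $i\ne x,y$, the restrictions of $\phi_s$ to $\delta_{ix}$ and $\delta_{iy}$ come from the same gluing map on $\Mb_{2,k}\times\Mb_{0,s+1}$, by fixing points of the second factor. So they give the same form, and $(ix)\theta_x=(iy)\theta_y$ by \eqref{res}. By symmetry $\theta_y=(xy)\theta_x$. Thus $\theta_x=(ix)(iy)(xy)\theta_x=(iy)\theta_x$ for all $i$. So $\theta_x$ is invariant under all permutations, and $\theta_x\equiv\theta_y\equiv0$.

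For $i,j\ne x,y$, the restriction of $\phi_s$ to $\delta_{ij}$ factors through $\phi_{s-1}$. By induction and Lemma \ref{alt}, $\theta_j\equiv0$ for the remaining $j$.
\end{proof}

Let $\xi:Y\times Y\to\Mb_g$ glue all pairs of corresponding markings. Let $\xi_j:Y\times Y\to\Mb_{g-1,2}$ glue all pairs but the $j$th.

\begin{lem}\label{key}
For $A\in H^{2p}(\Mb_{g-1,2})$, the component $A'$ of $\xi_0^*A$ in $H^{0,p}(Y)\otimes H^{p,0}(Y)$ satisfies $A'\equiv(\pi_0\times\pi_0)^*A_0$ for a class $A_0$ on $\Mb_{2,k}\times\Mb_{2,k}$.
\end{lem}
\begin{proof}
Let $i,j\ne0$. On $\delta_{ij}\times Y$, the rational tail of the first curve is glued to the second curve at two points. So the restriction of $\xi_0$ factors through
\[\mathrm{id}\times\phi_3:\Mb_{2,k}\times Y\to\Mb_{2,k}\times\Mb_{3,k}.\]
By Lemma \ref{gen3}, $A'|_{\delta_{ij}\times Y}\equiv0$. Likewise $A'|_{Y\times\delta_{ij}}\equiv0$. Apply Lemma \ref{alt} in each factor.
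\end{proof}

\subsection{A functional that vanishes on the boundary}
Put $\delta=\sum_{j=1}^k\delta_{0j}$, and let $H$ be either of the divisor classes $\delta$ and $\psi_0$ on $Y$. Its degree $n_H$ on the fibers of $\pi_0$ is $k$ or $k+2$ respectively. For $B\in H^{2g}(\Mb_g)$, define
\[\Lambda_H(B)=\int_{Y\times Y}\xi^*B\cdot\big(\pi_0^*\omega\boxtimes(H\cdot\pi_0^*\bar\omega)\big).\]
The relation $\psi_i=\pi_j^*\psi_i+\delta_{ij}$ gives $\psi_i\cdot\pi_j^*\theta_j=\delta_{ij}\cdot\pi_j^*\theta_j$, because $\theta_j$ has top degree. Hence, for both choices of $H$ and all $\theta\in H^{p,0}(Y)$,
\begin{equation}\label{int}
\int_Y\theta\cdot H\cdot\pi_0^*\bar\omega=n_H\int\theta_0\cdot\bar\omega+\sum_{j=1}^k\int(0j)\theta_j\cdot\bar\omega.
\end{equation}
In particular this integral vanishes if $\theta\equiv0$.

\begin{lem}\label{boundary}
The functional $\Lambda=(k+1)(k+4)\Lambda_\delta-k(k+3)\Lambda_{\psi_0}$ vanishes on classes pushed forward from the boundary of $\Mb_g$.
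\end{lem}
\begin{proof}
Let $\iota$ be the gluing map onto a boundary divisor, and $A$ a class of degree $2p$ on its source. We compute $\xi^*\iota_*A$ as in \cite[Appendix A]{GP}. There are terms pushed forward from boundary divisors of $Y\times Y$, in which $A$ is pulled back by normalizing the new node. If the source of $\iota$ is $\Mb_{g-1,2}$, we may take $A$ symmetric in the two markings, and there is also the excess term
\begin{equation}\label{excess}
-2\sum_{j\in I}(\psi_j\boxtimes1+1\boxtimes\psi_j)\,\xi_j^*A.
\end{equation}

The boundary terms contribute nothing to $\Lambda_H$. The class $H\cdot\pi_0^*\bar\omega$ has type $(1,p+1)$, so it restricts to zero on every divisor of $Y$. The form $\pi_0^*\omega$ restricts to zero on every boundary divisor other than the $\delta_{0j}$. On $\delta_{0j}\times Y$ the new node is nonseparating, and the map normalizing it factors through $\mathrm{id}\times\phi_3$. This term vanishes by Lemma \ref{gen3} and \eqref{int}.

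In \eqref{excess}, the terms $1\boxtimes\psi_j$ contribute nothing, again by Hodge type. For the other terms only the component of $\xi_j^*A$ in $H^{0,p}\otimes H^{p,0}$ matters, and only up to $\equiv$. By Lemma \ref{key}, we may replace it by $(\pi_j\times\pi_j)^*A_0$, with the markings of $A_0$ relabeled by $(0j)$. Put $u=\int A_0\cdot(\omega\boxtimes\bar\omega)$. The summand $j=0$ gives $(k+2)n_Hu$. For $j\ne0$ we have $\psi_j\cdot\pi_0^*\omega=\delta_{0j}\cdot\pi_0^*\omega$, and by \eqref{int} the summand gives $u$. So $\Lambda_H(\iota_*A)=-2((k+2)n_H+k)u$. That is,
\[\Lambda_\delta(\iota_*A)=-2k(k+3)u,\qquad\Lambda_{\psi_0}(\iota_*A)=-2(k+1)(k+4)u.\qedhere\]
\end{proof}

The next lemma is a variant of the diagonal calculation of \cite{VZ,ACC} that allows one rational tail on each side. Let $Y^\circ=\pi_0^{-1}(\M_{2,k})$.

\begin{lem}\label{diag}
As a set, $\xi^{-1}(\overline\B_{g,2})\cap(Y^\circ\times Y^\circ)$ is the diagonal.
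\end{lem}
\begin{proof}
On the diagonal, exchanging the two halves is an admissible involution with quotient of genus $2$. So the diagonal maps into $\overline\B_{g,2}$.

Conversely, a curve $C$ in $\overline\B_{g,2}$ has an involution $\tau$ with $\dim H^0(\omega_C)^\tau=2$. Suppose $C$ comes from $Y^\circ\times Y^\circ$. It has two smooth genus $2$ components $C_1,C_2$, at most one rational tail from each factor, and at least $k-2\ge12$ nodes joining $C_1$ directly to $C_2$. If $G$ is its dual graph, there is an equivariant exact sequence
\[0\to H^0(\omega_{C_1})\oplus H^0(\omega_{C_2})\to H^0(\omega_C)\to H_1(G,\mathbb C)\to0.\]
If $\tau$ preserved $C_1$, the direct edges would form at least $6$ orbits and give at least $5$ independent invariants. So $\tau$ exchanges $C_1$ and $C_2$. The first term then contains all the invariants, and $\tau$ acts on $H_1(G)$ by $-1$.

Applying this to the cycle formed by two direct edges shows that $\tau$ reverses each direct edge. It then reverses every simple path from $C_1$ to $C_2$. If the first factor lies in $\delta_{0j}$, the paths through the nodes $0$ and $j$ share their first edge. So they share their last edge, and the second factor lies in $\delta_{0j}$ too. The same holds with the factors exchanged. In all cases $\tau$ identifies the two pointed curves.
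\end{proof}

\begin{proof}[Proof of Proposition \ref{nonzero}]
The diagonal has codimension $g$. By Lemma \ref{diag}, $\xi^*[\overline\B_{g,2}]$ is a multiple $c>0$ of the diagonal plus a cycle supported outside $Y^\circ\times Y^\circ$. On each component of that cycle, $\omega$ or $\bar\omega$ pulls back to zero. Thus $\Lambda_H([\overline\B_{g,2}])=c\,n_H\int\omega\wedge\bar\omega$, and
\[\Lambda([\overline\B_{g,2}])=ck\big((k+1)(k+4)-(k+2)(k+3)\big)\int\omega\wedge\bar\omega=-2ck\int\omega\wedge\bar\omega\ne0.\]
The kernel of $H^{2g}(\Mb_g)\to H^{2g}(\M_g)$ is spanned by pushforwards along the gluing maps. By Lemma \ref{boundary}, it does not contain $[\overline\B_{g,2}]$.
\end{proof}

\section{Proofs of the main results}\label{end}
\begin{proof}[Proof of Theorem \ref{allg}]
By Propositions \ref{expected} and \ref{rest} and excision, $A^*(\H_{4,g})$ is spanned by tautological classes and classes supported on the $\D_h$ with $6h+5\le g$. The locus $\D_0$ maps into $\M_g^3$. Now apply Theorem \ref{push} and Lemma \ref{small}.
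\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\le16$. By Proposition \ref{rest} and Theorem \ref{push}, every class supported on $\M_g^5$ is the sum of a tautological class and a class supported on $\M_g^4$. The range of $h$ in Theorem \ref{allg} is empty, so (1) implies (2). Classes supported on $\B_{g,2}$ have codimension at least $g$, so (2) implies (3) by Looijenga's theorem. Clearly (3) implies (4). For $g\ge17$, the class $[\B_{g,2}]$ is nonzero, by \cite{ACC} if $g$ is odd and by Proposition \ref{nonzero} if $g$ is even. Since $R^g(\M_g)=0$, this shows that (4) implies (1).

For the last assertion we need $[\B_g]$ to be tautological. For $g\le10$, the locus $\D_1$ is not among those left over in the proof of Theorem \ref{allg}. For $g=11$ and $g=13$, use Proposition \ref{twelve}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{three}]
Consider curves $C$ with an effective divisor $\fd$ of degree $8$ and a three-dimensional space $V\subset H^0(\O(\fd))$ containing $1$. In the Grassmann bundle of planes $V/\langle1\rangle\subset H^0(\O_\fd(\fd))$ over $\Sym^8_{\M_g}\C$, they form the zero locus of the map to $H^1(\O_C)$. In $\pp(\Sym^4V)$, impose further that a quartic vanish on $C$. As $32>2g-2$, this is the vanishing of a section of a vector bundle of rank $33-g$. The resulting localized Chern class has dimension
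\[(3g-3)+8+12-2g+14-(33-g)=2g-2.\]

At a point of the zero locus, $C$ maps with some degree $a\ge2$ to a plane curve of degree $e\in\{2,3,4\}$, with $ae\le8$. By projection, $C$ has gonality at most $4$ unless it is a double cover of a smooth quartic. Over $\M_g\smallsetminus\M_g^4$, the zero locus therefore consists of such covers together with a line section of the quartic. It has the expected dimension $2g-2$.

Multiply by the square of the relatively ample class $f_*(c_1(\omega_f)\cdot\fd)$ and push forward. The result is a positive multiple of $[\B_{g,3}]$ on $\M_g\smallsetminus\M_g^4$, and it is tautological as in the proof of Lemma \ref{vir}. By Theorem \ref{main}, $[\B_{g,3}]$ lies in $R^{g+1}(\M_g)=0$.
\end{proof}

\end{document}
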